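\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{qtn}[thm]{Question}

\begin{document}

\title{The expansion of random circumscribed polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that the graph of a random simple $d$-polytope with $n$ facets has vertex expansion of order at least $1/(n-d)$. We prove this for the polytope bounded by $n$ random hyperplanes tangent to the unit sphere, provided that $n\geq\exp(d^{1/2+o(1)})$. More generally, for all $n\geq d^2$, we show that the expansion of this polytope is $n^{-1/(d-1)}$ up to a factor whose logarithm is at most $(d+\log n)^{1/2+o(1)}$. The main step is to show that the vertices with a thin normal cone only form small clusters in the graph.
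\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite graph. If $S$ is a set of vertices of $G$, we write $\partial S$ for the set of the edges that leave $S$. The \emph{edge expansion} of $G$ is
$$
h(G)=\min_S\frac{|\partial S|}{|S|},
$$
where $S$ ranges over the non-empty sets that contain at most half of the vertices. One says that $G$ is an \emph{$\varepsilon$-expander} when every such set has at least $\varepsilon|S|$ neighbors outside of itself. A $d$-regular graph is always an $h(G)/d$-expander. When $G$ is the graph of a polytope $P$, we apply these terms directly to $P$.

Kalai \cite{Kalai1991} used expansion to bound the diameter of polytopes, and proved that the duals of neighborly polytopes have inverse polynomial expansion. He conjectured that a random simple $d$-polytope with $n$ facets is an $\Omega(1/(n-d))$-expander (see \cite[Section 19.2]{Kalai2017}). The conjecture leaves the choice of the random model open. We study the geometric model proposed along with it in \cite{Kalai2017}. Pick $n$ independent, uniformly distributed points $a_1,\ldots,a_n$ on the unit sphere of $\mathbb{R}^d$ and set
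$$
P=\bigl\{x\in\mathbb{R}^d:\langle a_i,x\rangle\leq1\mbox{ for all }i\bigr\}.
$$

This model goes back to Borgwardt's analysis of the simplex method \cite{Borgwardt1987}. When $n$ is at least exponential in $d$, Bonnet, Dadush, Grupel, Huiberts, and Livshyts \cite{BDGHL} proved that the diameter of $P$ is of order $n^{1/(d-1)}$, up to factors that depend on $d$. Narayanan, Shah, and Srivastava \cite{NSS} obtained a spectral gap for a geometrically weighted walk on the graph of any polytope. They deduced that most vertices of a randomly perturbed polytope, in the sense of these weights, are close to one another. Expansion bounds are also known for random $0/1$-polytopes \cite{FKSS,LR}. None of these results gives a lower bound on $h(P)$, for which all sets of vertices matter, including those of negligible weight.

We prove the conjecture for $P$ when $n$ is above a subexponential threshold.

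\begin{thm}\label{thm:kalai}
There is an absolute constant $\kappa$ such that, if $d\geq3$ and
$$
n\geq\exp\bigl(\kappa\sqrt{d}\,\log^{5/2}d\bigr),
$$
then with probability at least $1-1/n$, $P$ is a simple polytope with $n$ facets and an $n^{-3/4}$-expander. In particular, it is a $1/(n-d)$-expander.
\end{thm}

This follows from an estimate that holds in a much wider range. Throughout the article, logarithms are natural unless a base is given, and
$$
D=d\log d+\log n.
$$

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa$ such that, if $d\geq3$ and $n\geq\max\{d^2,\kappa\}$, then with probability at least $1-1/n$, $P$ is a simple polytope with $n$ facets and
$$
\exp\bigl(-\kappa\sqrt{D}\,\log D\,\log d\bigr)\leq n^{1/(d-1)}\,h(P)\leq D^{\kappa}.
$$
\end{thm}

Thus $h(P)=n^{-1/(d-1)+o(1)}$ whenever $n$ grows and $n\geq\exp(d^{1/2+\varepsilon})$ for a fixed positive $\varepsilon$. This includes the case of a fixed dimension. The lower bound is the substance of Theorem~\ref{thm:main}, as the upper bound only reflects the large diameter of $P$. It also shows that the random walk on $P$ mixes in time subexponential in $d$ when $d^2\leq n\leq e^d$.

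\begin{cor}\label{cor:mix}
Under the assumptions of Theorem \ref{thm:main}, with probability at least $1-1/n$, the lazy simple random walk on the graph of $P$ mixes from every starting vertex in time at most
$$
n^{2/(d-1)}\exp\bigl(O(\sqrt{D}\,\log D\,\log d)\bigr).
$$
\end{cor}

As in \cite{BDEHN,DyerFrieze1994}, we apply an isoperimetric inequality to unions of normal cones. In these articles, a bound on subdeterminants prevents the cones from being thin. No such bound is available here, since random matrices have exponentially ill-conditioned square submatrices \cite{RademacherShu}. We show instead that the vertices with a thin cone form small clusters. A long path of such vertices would contain many sets of nearly dependent constraints, each involving constraints absent from the previous ones, and that is too unlikely to occur anywhere in $P$.

Our bounds fall short of the conjecture below the threshold of Theorem \ref{thm:kalai}. Indeed, our proof uses a union bound over $e^{O(D)}$ sets of constraints, which only controls the logarithms of their determinants up to roughly $\sqrt{D}$. In particular, we leave the following unanswered.

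\begin{qtn}
Is $h(P)$ at least inverse polynomial in $d$, with high probability, when $n$ is polynomial in $d$?
\end{qtn}

We pass to the polar of $P$ in Section \ref{sec:caps} and locate its facets. Section \ref{sec:vol} provides the volume estimates and defines thin facets. The size of their clusters is bounded in Section \ref{sec:clusters}, and the results stated above are proven in Section \ref{sec:exp}.

\section{The polar facets lie in small caps}\label{sec:caps}

From now on, $d\geq3$, $n\geq d^2$, and $n$ is larger than a suitable absolute constant. Hence $D$ is large, $d\leq D$, and $D/n$ is small. Denote $A=\{a_1,\ldots,a_n\}$. We assume that any $d$ points from $A$ are linearly independent and that no $d+1$ of them lie in a hyperplane, which holds almost surely.

The \emph{cap} with center $w$ and radius $s$ is the set of the unit vectors at Euclidean distance at most $s$ from the unit vector $w$. Its normalized measure $\sigma(s)$ is proportional to $\int_0^su^{d-2}(1-u^2/4)^{(d-3)/2}du$. Therefore,
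\begin{equation}\label{eq:scale}
\sigma(s)/s^{d-1}\mbox{ is a non-increasing function of }s.
\end{equation}

Define $r$ by $\sigma(r)=9D/n$ and let $R=(1+1/d)r$. By (\ref{eq:scale}),
$$
\sigma(R)\leq25D/n<1/2.
$$

The boundary of a cap of radius $R$ is a $(d-2)$-sphere, whose radius we denote by $\rho$. The area of the cap is at most that of a hemisphere of radius $\rho$, so $\sigma(R)\leq\rho^{d-1}$. Moreover, $\sigma(r)\geq(r/2)^{d-1}$ by (\ref{eq:scale}). It follows that
\begin{equation}\label{eq:radii}
n^{-1/(d-1)}\leq\rho\leq1\qquad\mbox{and}\qquad r\leq18D\,n^{-1/(d-1)}.
\end{equation}

Let $\mathcal{N}$ be a maximal $r/d$-separated subset of the sphere. By (\ref{eq:scale}),
$$
|\mathcal{N}|\leq1/\sigma\bigl(r/(2d)\bigr)\leq(2d)^{d-1}n\leq e^{2D}.
$$

The next lemma is a standard net argument (see for instance \cite{BDGHL}).

\begin{lem}\label{lem:caps}
With probability at least $1-2e^{-D}$, every cap of radius $r$ has a point of $A$ in its interior and every cap of radius $R$ contains at most $500D$ points of $A$.
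\end{lem}
\begin{proof}
A cap of radius $r$ contains a cap of radius $(1-1/d)r$ centered in $\mathcal{N}$. By (\ref{eq:scale}), the latter has measure at least $3D/n$, so its interior misses $A$ with probability at most $e^{-3D}$. A cap of radius $R$ is contained in a cap of radius $(1+2/d)r$ centered in $\mathcal{N}$. The latter has measure at most $67D/n$, so it contains more than $500D$ points of $A$ with probability at most $(67e/500)^{500D}\leq e^{-3D}$. The lemma follows from a union bound over $\mathcal{N}$.
\end{proof}

Let $K$ be the convex hull of $A$. When the conclusion of Lemma \ref{lem:caps} holds, the origin is interior to $K$. Then $K$ is a simplicial polytope with $n$ vertices and $P$ is its polar. We identify the faces of $K$ with their vertex sets. The graph of $P$ becomes the connected, $d$-regular graph on the facets of $K$ in which two facets are adjacent when they share $d-1$ points. In the sequel, a \emph{facet} always means a facet of $K$.

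Call a non-empty set of at most $d$ points from $A$ \emph{local} when its points are all at the same distance, at most $r$, from some unit vector, which we refer to as a \emph{center} of the set. Non-empty subsets of local sets are local. The cap cut off by the hyperplane of a facet has no point of $A$ in its interior. Hence, all the facets are local when the conclusion of Lemma \ref{lem:caps} holds.

A local set has diameter at most $2r$ and lies in a cap of radius $R$ centered in $\mathcal{N}$. The expected number of pairs made of such a cap and of a subset of $A$ contained in it is at most
\begin{equation}\label{eq:count}
|\mathcal{N}|\sum_{m}\binom{n}{m}\sigma(R)^m\leq e^{27D}.
\end{equation}

\section{The volume of local sets}\label{sec:vol}

We will use the parameters
$$
q=8\biggl\lceil\frac{\sqrt{D}}{\log D}\biggr\rceil\qquad\mbox{and}\qquad t=\gamma\sqrt{D}\log D,
$$
where $\gamma$ is a sufficiently large absolute constant. Note that $qt\geq8\gamma D$. In this section and the next, the constants hidden by $O(\cdot)$ do not depend on $\gamma$.

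For a set $F$ of $m$ vectors, let $V(F)$ be the $m$-dimensional volume of the parallelotope that they span. Further denote
$$
\tau_m=\prod_{i=1}^m\sqrt{\frac{d-i}{d-1}}\qquad\mbox{and}\qquad\tau=\tau_{d-1}.
$$

\begin{lem}\label{lem:vol}
With probability at least $1-e^{-D}$, every local set $F$ satisfies
\begin{enumerate}
\item[(i)] $V(F)\geq\rho^{|F|-1}\tau e^{-t}$ if $|F|\leq d-q$, and
\item[(ii)] $V(F)\leq\rho^{|F|-1}\tau e^{t}$ if $|F|\geq d-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $F=\{y_1,\ldots,y_m\}$ consist of independent uniform points in a cap of radius $R$ and center $w$. By (\ref{eq:count}), it suffices to show that $F$ violates (i) or (ii) with probability at most $e^{-28D}$.

Let $b_i$ be the orthogonal projection of $y_i$ on $w^\perp$ and let $\eta_i=\|b_i\|/\rho$. The density of $b_i$ in the ball of radius $\rho$ is proportional to $(1-\|b\|^2)^{-1/2}$. Hence the direction of $b_i$ is uniform and independent of $\eta_i$, and $\mathbb{P}(\eta_i\leq s)\leq s^{d-1}$. We use the classical factorization of a random volume into successive heights: when $l\leq\min\{m,d-1\}$,
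\begin{equation}\label{eq:factor}
V(\{b_1,\ldots,b_l\})=\rho^l\tau_l\prod_{i=1}^l\eta_i\beta_i,
\end{equation}
where $\beta_i$ is the distance from $b_i/\|b_i\|$ to the span of $b_1,\ldots,b_{i-1}$, divided by $\sqrt{(d-i)/(d-1)}$. All the factors in this product are independent.

Let $Y_\nu$ be a chi-squared variable with $\nu$ degrees of freedom, divided by $\nu$. The product of $\beta_i^2$ with an independent copy of $Y_{d-1}$ is distributed as $Y_{d-i}$. Set $p=q/4$. By Jensen's inequality, $\mathbb{E}Y_{d-1}^{\pm p}\geq1$. Therefore
$$
\mathbb{E}\beta_i^{2p}\leq\mathbb{E}Y_{d-i}^p=\prod_{l=0}^{p-1}\Bigl(1+\frac{2l}{d-i}\Bigr)\leq e^{p^2/(d-i)}
$$
and, provided that $d-i\geq q$,
$$
\mathbb{E}\beta_i^{-2p}\leq\mathbb{E}Y_{d-i}^{-p}=\prod_{l=1}^{p}\Bigl(1-\frac{2l}{d-i}\Bigr)^{-1}\leq e^{4p^2/(d-i)}.
$$

Suppose that $m\leq d-q$. Then $\mathbb{E}\eta_i^{-2p}\leq(1-2p/(d-1))^{-1}\leq e^{4p/(d-1)}$. The distance from $y_i$ to the span of $y_1,\ldots,y_{i-1}$ is at least the distance from $b_i$ to the span of $b_1,\ldots,b_{i-1}$, and $\|y_1\|\geq\|b_1\|/\rho$. By (\ref{eq:factor}), $V(F)\geq\rho^{m-1}\tau\prod_i\eta_i\beta_i$. Markov's inequality shows that (i) fails with probability at most
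$$
\exp\bigl(4p+4p^2(1+\log d)-2pt\bigr)\leq\exp\bigl(O(D)-4\gamma D\bigr).
$$

Now suppose that $m\geq d-1$. Write $y_i=b_i+\langle y_i,w\rangle w$ and expand $y_1\wedge\cdots\wedge y_m$. This bounds $V(F)$ by a sum of at most $d+1$ volumes, each spanned by $m$ or $m-1$ of the vectors $b_i$. A volume spanned by $d$ of them vanishes. By (\ref{eq:factor}), each of the others is at most $\rho^{m-1}\tau\sqrt{d}$ times a variable distributed as $\beta_1\cdots\beta_l$, where $l$ is $d-2$ or $d-1$. Hence (ii) fails with probability at most
$$
(d+1)^{3p+1}\exp\bigl(p^2(1+\log d)-2pt\bigr)\leq\exp\bigl(O(D)-4\gamma D\bigr).
$$

Both bounds are less than $e^{-28D}$ when $\gamma$ is large enough.
\end{proof}

Lemma \ref{lem:vol} gives no lower bound on $V(F)$ when $F$ is a facet. In order to describe how such a bound can fail, consider the thresholds
$$
\theta_1=\tau e^{-t}\qquad\mbox{and}\qquad\theta_m=\rho\,e^{-t/(d-m+1)}\,\theta_{m-1}\quad(2\leq m\leq d).
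$$

They satisfy $\theta_m\leq\rho^{m-1}\tau e^{-t}$ and
\begin{equation}\label{eq:theta}
\theta_d\geq\rho^{d-1}\tau e^{-t(2+\log d)}.
\end{equation}

We say that a local set $F$ is \emph{thin} when $V(F)<\theta_{|F|}$, and \emph{critical} when it is thin and minimal for inclusion with that property. Singletons are not thin. The \emph{depth} of $F$ is
$$
c(F)=d-|F|+1.
$$

When the conclusion of Lemma \ref{lem:vol} holds, every thin set has depth at most $q$. The following lemma shows that each of up to $c(F)$ points of a critical set $F$ accounts for a factor exponentially small in $t$.

\begin{lem}\label{lem:cost}
Consider integers $j$ and $m$ such that $1\leq j<m\leq d$ and $j\leq c$, where $c=d-m+1$. Let $H$ be a fixed set of $m-j$ linearly independent vectors and let $y_1,\ldots,y_j$ be independent uniform points in a cap of radius $R$. Then
$$
\mathbb{P}\biggl(\frac{V(H\cup\{y_1,\ldots,y_j\})}{V(H)}<\frac{\theta_m}{\theta_{m-j}}\biggr)\leq\bigl(4(4d)^{c/2}e^{-t/4}\bigr)^j.
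$$
\end{lem}
\begin{proof}
Let $y$ be uniform in the cap and let $W$ be a linear subspace of codimension at least $c$. We first show that, for every positive $\varepsilon$,
\begin{equation}\label{eq:ball}
\mathbb{P}\bigl(\mathrm{dist}(y,W)\leq\varepsilon\rho\bigr)\leq4(4d\varepsilon)^c.
\end{equation}

We can assume that $W$ has codimension exactly $c$. Let $w$ be the center of the cap, $Z$ the convex hull of the cap and the origin, and $Z'$ the set of the points in $Z$ at distance at most $\varepsilon\rho$ from $W$. The direction of a uniform point of $Z$ is uniform in the cap, so the probability in (\ref{eq:ball}) is at most $\mathrm{vol}(Z')/\mathrm{vol}(Z)$.

The ball of radius $\rho/2$ centered at $w/2$ lies in $Z$. Its intersection with $w/2+W^\perp$ contains at least $(4d\varepsilon)^{-c}$ points $z$ whose pairwise distances exceed $2d\varepsilon\rho$. The corresponding sets $(1-1/d)Z'+z/d$ are contained in $Z$ by convexity, and they are disjoint because their projections on $W^\perp$ are. Each of them has volume at least $\mathrm{vol}(Z')/4$, which proves (\ref{eq:ball}).

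Integrating (\ref{eq:ball}) gives
\begin{equation}\label{eq:moment}
\mathbb{E}\bigl(\mathrm{dist}(y,W)/\rho\bigr)^{-c/2}\leq4(4d)^{c/2}.
\end{equation}

The ratio of volumes in the statement is the product over $i$ of the distances from $y_i$ to the span of $H\cup\{y_1,\ldots,y_{i-1}\}$. All these spans have codimension at least $c$. Moreover, since $j\leq c$,
$$
\frac{\theta_m}{\theta_{m-j}}=\rho^j\exp\Biggl(-\sum_{i=c}^{c+j-1}\frac{t}{i}\Biggr)\leq\rho^je^{-jt/(2c)}.
$$

The result is obtained from Markov's inequality, by applying (\ref{eq:moment}) to each $y_i$ conditionally on the previous ones.
\end{proof}

\section{Clusters of thin facets are small}\label{sec:clusters}

Let $\lambda=4\lceil\log_2q\rceil$ and $k=5\lambda q$. Since $k=O(\sqrt{D})$, any quantity of the form $D^{O(k)}$ is at most $e^{t/8}$ when $\gamma$ is large enough. Given a local set $v$ of $d$ points, we say that a local set $F$ is \emph{near} $v$ when
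$$
|F\setminus v|\leq k,\qquad|v\setminus F|<2k,\qquad\mbox{and}\qquad\mathrm{diam}(F\cup v)\leq Dr.
$$

We are going to show that a path of thin facets stays near its first facet. Let us begin by covering the sets near $v$ with few caps.

\begin{lem}\label{lem:cover}
Let $v$ be a local set of $d$ points. There is a family of $D^{O(k)}$ pairs $(H,C)$, each made of a subset $H$ of $v$ and a cap $C$ of radius $R$, that only depends on $v$ and has the following property. Every local set $F$ near $v$ satisfies $F\cap v=H$ and $F\subset C$ for one of these pairs.
\end{lem}
\begin{proof}
There are at most $(d+1)^{2k}$ subsets $H$ of $v$ such that $|v\setminus H|<2k$. Fix one of them, and suppose that $F$ is near $v$ and that $F\cap v=H$. A center of $F$ is orthogonal to all the differences of points of $H$. These conditions define a linear subspace of dimension at most $|v\setminus H|+1\leq2k$, even when $H$ is empty. That center is also within distance $(D+1)r$ of a fixed point of $v$. Among the unit vectors with these two properties, a maximal $r/d$-separated set has at most $(1+2d(D+1))^{2k}$ elements. One of the caps of radius $R$ centered at these elements contains $F$.
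\end{proof}

A \emph{chain} consists of a local set $v$ of $d$ points, critical sets $F_1,\ldots,F_l$ near $v$ and of depth at most $q$, and integers $j_1,\ldots,j_l$ such that, for every $i$,
$$
1\leq j_i\leq\min\{c(F_i),|F_i|-1\}\qquad\mbox{and}\qquad\bigl|F_i\setminus(v\cup F_1\cup\cdots\cup F_{i-1})\bigr|\geq j_i.
$$

The \emph{weight} of the chain is $j_1+\cdots+j_l$.

\begin{lem}\label{lem:chain}
With probability at least $1-e^{-D}$, every chain has weight less than $q/8$.
\end{lem}
\begin{proof}
By truncating a chain and decreasing its last integer, we only need to exclude the weight $q/8$. There are at most $2^{q/8}$ sequences $j_1,\ldots,j_l$ with that sum. We fix one and bound the expected number of corresponding chains, revealing their points one set at a time.

Suppose that the indices and positions of the points in $v,F_1,\ldots,F_{i-1}$ are given. The other points of $A$ are still independent and uniform. The set $F_i$ splits into $H=F_i\cap v$, a set $H'$ of already revealed points outside of $v$, and a set $X$ of unrevealed points, where $|H'|\leq k$ and $j_i\leq|X|\leq k$. At most $kq$ revealed points lie outside of $v$. By Lemma \ref{lem:cover}, there are therefore $D^{O(k)}$ choices for $H$, $H'$, and a cap $C$ that contains $F_i$. The expected number of choices for $X$ within $C$ is at most
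$$
\sum_{b=1}^kn^b\sigma(R)^b\leq k(25D)^k=D^{O(k)}.
$$

Fix the indices in $X$. Condition on $X$ being contained in $C$ and on the positions of all but its last $j_i$ points. If $F_i$ is critical, then it is thin and ceases to be so when these $j_i$ points are removed. This implies the event considered in Lemma \ref{lem:cost}, with $m=|F_i|$, $j=j_i$, and $c\leq q$. Hence, the conditional expected number of choices for $F_i$ is at most
$$
D^{O(k)}\bigl(4(4d)^{q/2}e^{-t/4}\bigr)^{j_i}\leq e^{-j_it/8}.
$$

By (\ref{eq:count}), the expected number of choices for $v$ is at most $e^{27D}$. The expected number of chains of weight $q/8$ is thus at most $e^{27D}2^{q/8}e^{-qt/64}$. As $qt\geq8\gamma D$, this is less than $e^{-D}$ when $\gamma$ is large enough.
\end{proof}

It remains to extract a heavy chain from a long path of thin facets. The difficulty is that the depth of the critical sets can vary along the path. A set of small depth may use up many new points while adding little weight. The next, purely combinatorial lemma handles the depths one dyadic scale at a time.

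Consider a sequence $u_0,\ldots,u_L$ of sets of size $d$, each obtained from the previous one by exchanging one element, and give each $u_s$ a positive integer label $c_s$. An \emph{extension} of a set $U$ is a list of terms of this sequence, in any order, that are merged into $U$ one after the other. Its \emph{size} is the total number of elements added to $U$. A term $u_s$ of the list is \emph{counted} when merging it adds at least $2c_s$ elements. The \emph{weight} of the extension is the sum of the labels of the counted terms.

\begin{lem}\label{lem:scales}
If all the labels are at most $q$ and $|u_L\setminus u_0|\geq k$, then $u_0$ has an extension of weight at least $q/8$.
\end{lem}
\begin{proof}
We prove the following claim by induction on $j$, for all labeled sequences. If the labels are at most $2^j$, $u_0\subset U$, and $|u_L\setminus U|\geq\lambda2^{j+1}$, then $U$ has an extension whose size $z$ satisfies $1\leq z\leq\lambda2^{j+1}$ and whose weight is at least
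$$
\Bigl(1-\frac{2}{\lambda}\Bigr)^j\frac{z}{4\lambda}.
$$

Let $f(s)=|u_s\setminus U|$. This function starts at $0$ and changes by at most $1$ at each step. When $j=0$, a single term $u_s$ with $f(s)=2$ is a suitable extension. Assume that $j$ is positive. Let $s_2$ be the first index at which $f$ equals $\lambda2^{j+1}$ and $s_1$ the last index before $s_2$ at which $f$ equals $2^{j+1}$. Between $s_1$ and $s_2$,
$$
2c_s\leq2^{j+1}\leq f(s)\leq\lambda2^{j+1}.
$$

If $c_s>2^{j-1}$ for some $s$ in that range, then $u_s$ alone is a suitable extension. Otherwise, the labels of $u_{s_1},\ldots,u_{s_2}$ are at most $2^{j-1}$. In that case, first merge $u_{s_1}$ into $U$, which adds $2^{j+1}$ elements. As long as fewer than $\lambda2^j$ elements have been added, $u_{s_2}$ has at least $\lambda2^j$ elements outside of the current set. We can then extend that set using the induction hypothesis for $u_{s_1},\ldots,u_{s_2}$, which adds between $1$ and $\lambda2^j$ elements. The process ends with a size $z$ between $\lambda2^j$ and $\lambda2^{j+1}$. The first term accounts for at most $2z/\lambda$ of that size, and the claim follows.

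Now take $j=\lambda/4$, so that $q\leq2^j\leq2q$ and $(1-2/\lambda)^j\geq1/2$. Start from $U=u_0$. Since $k=5\lambda q$, the claim can be applied repeatedly as long as fewer than $\lambda q$ elements have been added. The resulting extension has size at least $\lambda q$, and therefore weight at least $q/8$.
\end{proof}

We can now bound the size of the clusters.

\begin{prop}\label{prop:clusters}
If the conclusions of Lemmas \ref{lem:caps}, \ref{lem:vol}, and \ref{lem:chain} hold, then every connected set of thin facets has at most $e^t$ elements.
\end{prop}
\begin{proof}
Let $v$ be a thin facet. By Lemmas \ref{lem:caps} and \ref{lem:cover}, the number of facets near $v$ is at most $D^{O(k)}(500D+1)^k\leq e^t$. Hence it suffices to show that no path of thin facets leads from $v$ to a facet that is not near $v$.

Suppose that $u_0,\ldots,u_{L+1}$ is such a path, where $u_0=v$ and only $u_{L+1}$ is not near $v$. For each $s\leq L$, pick a critical subset $F_s$ of $u_s$ and label $u_s$ with $c_s=c(F_s)$. By Lemma \ref{lem:vol}, $c_s\leq q$. As $F_s$ omits exactly $c_s-1$ points of $u_s$, we have $|v\setminus F_s|<k+q$, so $F_s$ is near $v$.

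First assume that $d>k$. Any facet $u$ such that $|u\setminus v|\leq k$ then shares a point with $v$. It satisfies $\mathrm{diam}(u\cup v)\leq4r$ and is therefore near $v$. It follows that $|u_{L+1}\setminus v|>k$ and $|u_L\setminus v|=k$. Lemma \ref{lem:scales} provides an extension of $v$ of weight at least $q/8$. If $u_s$ is a counted term, then $F_s$ contains at least $c_s+1$ points that belong neither to $v$ nor to an earlier term. These sets $F_s$, together with the integers $c_s$, form a chain of weight at least $q/8$. This contradicts Lemma \ref{lem:chain}.

Now assume that $d\leq k$. The first two conditions for being near $v$ are then automatic, so $\mathrm{diam}(u_{L+1}\cup v)>Dr$. Fix a point $a$ in $v$. The distance from $a$ to $u_s$ starts at $0$, increases by at most $2r$ at each step, and ends above $(D-4)r$. For $1\leq i\leq q/8$, let $s_i$ be the first index at which it is at least $5ir$. Since $D$ is large, $s_i\leq L$. The distances from $a$ to the points of $u_{s_i}$ lie between $5ir$ and $(5i+4)r$. Hence the sets $F_{s_i}$ are pairwise disjoint and disjoint from $v$. With all the integers $j_i$ equal to $1$, they form a chain of weight $q/8$, which is again a contradiction.
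\end{proof}

\section{The expansion of random circumscribed polytopes}\label{sec:exp}

We will use the isoperimetric inequality of Lov\'asz and Simonovits \cite{LS}: if a $d$-dimensional convex body of diameter $\delta$ is split into two parts by a surface, then the volume of the smaller part is at most $\delta$ times the $(d-1)$-dimensional measure of that surface.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conclusions of Lemmas \ref{lem:caps}, \ref{lem:vol}, and \ref{lem:chain} hold simultaneously with probability at least $1-4e^{-D}\geq1-1/n$. We assume that they do. In particular, $P$ is a simple polytope with $n$ facets.

Let $S$ be a non-empty, proper subset of the facets of $K$. For the lower bound, it suffices to show that $S$ or its complement has at most $e^{O(t\log d)}|\partial S|/\rho$ elements. The simplices $\mathrm{conv}(u\cup\{0\})$, where $u$ is a facet, triangulate $K$ and have volume $V(u)/d!$. After replacing $S$ with its complement if needed, those with $u$ in $S$ fill at most half of $K$. They are separated from the other ones by $|\partial S|$ simplices of the form $\mathrm{conv}(F\cup\{0\})$, where $F$ is a local set of $d-1$ points.

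Let $S'$ be the set of the facets in $S$ that are not thin. Since $K$ has diameter at most $2$, the isoperimetric inequality and Lemma \ref{lem:vol} give
$$
|S'|\,\frac{\theta_d}{d!}\leq2\,|\partial S|\,\frac{\rho^{d-2}\tau e^t}{(d-1)!}.
$$

By (\ref{eq:theta}), it follows that
\begin{equation}\label{eq:fat}
|S'|\leq2d\,e^{t(3+\log d)}\,\frac{|\partial S|}{\rho}.
\end{equation}

Consider a connected component of the subgraph induced by $S\setminus S'$. By Proposition \ref{prop:clusters}, it has at most $e^t$ elements. As the graph of $P$ is connected, some edge leaves this component, and that edge either ends in $S'$ or belongs to $\partial S$. There are therefore at most $d|S'|+|\partial S|$ components, and
$$
|S|\leq|S'|+e^t\bigl(d|S'|+|\partial S|\bigr).
$$

Together with (\ref{eq:fat}), this shows that $h(P)\geq\rho\,e^{-O(t\log d)}$. The lower bound in the theorem then follows from (\ref{eq:radii}).

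For the upper bound, let $N\leq n^d$ be the number of vertices of $P$ and let $\varepsilon=h(P)/d\leq1$. A ball in the graph of $P$ with at most $N/2$ vertices grows by a factor of at least $1+\varepsilon\geq2^\varepsilon$ when its radius increases by $1$. Hence the diameter $L$ of that graph satisfies
$$
L+1\leq2\lceil\varepsilon^{-1}\log_2N\rceil+1\leq5\varepsilon^{-1}\log_2N.
$$

By Lemma \ref{lem:caps}, two points of $A$ are at distance at least $2-r\geq1/2$. Facets have diameter at most $2r$ and adjacent facets intersect, so $2r(L+1)\geq1/2$. We obtain $h(P)\leq20d^2r\log_2n$, which is at most $D^{O(1)}n^{-1/(d-1)}$ by (\ref{eq:radii}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mix}]
The lazy walk has a uniform stationary distribution on at most $n^d$ vertices and conductance $h(P)/(2d)$. By the conductance bound of Sinclair and Jerrum \cite{SJ}, its mixing time is $O(d^3\log n/h(P)^2)$. It remains to apply Theorem \ref{thm:main}.
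\end{proof}

We end by deriving Kalai's bound in the announced range.

\begin{proof}[Proof of Theorem \ref{thm:kalai}]
When $\kappa$ is large enough, Theorem \ref{thm:main} applies. As the graph of $P$ is $d$-regular and $d\geq3$, it is an $n^{-1/2}e^{-E}$-expander with probability at least $1-1/n$, where $E=O(\sqrt{D}\log D\log d)$.

If $\log n\leq d\log d$, then $E=O(\sqrt{d}\log^{5/2}d)$. Otherwise, $d\leq D\leq2\log n$ and $E=O(\sqrt{\log n}\,(\log\log n)^2)$. In both cases, $E$ is at most $(\log n)/4$ when $\kappa$ is large enough, so $P$ is an $n^{-3/4}$-expander. Finally, $n^{3/4}\leq n-d$ because $n$ is large and $d\leq\sqrt{n}$.
\end{proof}

\end{document}
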